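# Braided Vortex Rivers and Their Exact Scaling Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vortices driven through a pinning landscape can form braided rivers, whose scaling has so far been known only from simulations. We solve the Bassler–Paczuski cellular model on a tilted washboard carrying independent pins of power-law strength. We prove that the downstream flow is braided, self-affine and multifractal over arbitrarily many decades. The exponents are $D_2=z$, $\nu_x(2)=z/(2z-1)$ and $\nu_y(2)=1/(2z-1)$, where $z\in(1,2)$ is set by the tail of the pin strengths. All moments $q>1$ share one anisotropy, and $D_q$ decreases strictly for $q\ge2$. At $z=3/2$ the three exponents lie in the ranges measured for fluvial rivers.

---

When flux is pushed slowly through a type II superconductor, pinning makes it advance in bursts [1] and along channels [2]. Bassler, Paczuski and Reiter (BPR) [3] averaged this motion in a cellular model [4] and found a braided river. Their simulations indicated a self-affine multifractal over two decades, with $D_2\approx1.8$, $\nu_x(2)\approx0.67$ and $\nu_y(2)\approx0.44$, and systematic errors near 10%. Later simulations found braiding under a transport current [5]. To our knowledge, neither the multifractality nor any of the exponents has been derived.

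Fluvial braided rivers pose the same problem. Sapozhnikov and Foufoula-Georgiou [6] measured nearly the same self-affine exponents for very different rivers, and multifractal channel statistics have since been reported [7]. The familiar solvable models of splitting and merging flux [8] have short sideways steps and do not account for these exponents.

Here we derive such scaling. We keep the lattice, force law, update rule and drive of BPR, and allow their interaction strength $r=0.1$. We change the landscape: the independent pins have a broad distribution of strengths and sit on the crests of a tilted washboard. The pile then organizes itself, without tuning, into a braided self-affine multifractal. We obtain exactly the three exponents that BPR compared with rivers.

The closest earlier calculations concern turbulent transport. Our result for $D_2$ is the counterpart of the two-point law of the one-dimensional compressible Kraichnan model [9], and we borrow its idea of a constant flux through scales. That rare compressions limit the high moments is known from smooth random flows [10], and random maps of many sizes have been used to model intermittency [11]. In those works the flow is prescribed, whereas here the automaton produces it. Its routing resembles Howard's drainage network [12].

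The model is defined as follows. Cell $i$ of a honeycomb lattice holds $m(i)\ge0$ vortices and has elevation $e(i)$, which is minus the pinning potential. The force toward a neighbor $j$ is

$$F_{i\to j}=e(i)-e(j)+m(i)-m(j)-1+r\,[m(i_1)+m(i_2)-m(j_1)-m(j_2)],\tag{1}$$

where $i_1,i_2$ and $j_1,j_2$ are the other neighbors of $i$ and $j$. In each update, every occupied cell with a positive force moves one vortex, choosing uniformly among its unstable directions. When nothing moves, a vortex is added at a random place on the left edge. Vortices are removed on the right, and the transverse direction is periodic. We take $0\le r\le1/6$.

Let $N$ be a large multiple of 4. The sample has width $W=10N$ and consists of terraces $x=1,\dots,L$, each made of two transverse zigzag chains. The first chain, the *basin*, has inlets at half-integer positions $y$ and outlets at integer positions $k$. The second, the *barrier*, has crests at the integers and chutes at the half-integers. Outlet $k$ touches crest $k$, and chute $y$ touches inlet $y$ of the next terrace. Measured from $-5Nx$, the elevations are

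$$e_{\rm outlet}=0,\qquad e_{\rm inlet}=\tfrac12,\qquad e_{\rm crest}=(1+2r)h_k-\tfrac12,\qquad e_{\rm chute}=-N,$$

with $h_k=N+1-v_k$. The pin strengths $v_k$ of all crests in the sample are independent, with law

$$\pi_v\propto(1+v)^{-2-z},\qquad v=0,1,\dots,N,\qquad 1<z<2.\tag{2}$$

The initial state may be any stable state with empty barriers, such as the empty sample. Below, $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that depend only on $z$ and the order $q$ of a moment.

We first show that the long-time flow does not depend on the initial state. In a basin define the level $H=e+m$. Along a basin bond with $\delta=H(i)-H(j)\in\mathbb Z+\frac12$, the force is

$$F=\delta-1+r\,[H(i')-H(j')\pm\tfrac12],$$

where $i',j'$ are the next cells outward along the chain. On the steepest bond the bracket is at least $-\delta-\frac12$, so $\delta\ge\frac32$ would give $F\ge\frac12-2r>0$. A stable basin therefore has $\delta=\pm\frac12$ everywhere, and the bracket lies within $\frac32$ of $\delta$. The force from outlet $k$ to its crest is then

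$$F=(1+2r)\,[H(k)-h_k]-\tfrac12-r\theta,\qquad\theta\in\{0,1,2\},$$

so stability also requires $H(k)\le h_k$. Thus $m\le N+1$. The force from an inlet back to a chute is at most $-4N+\frac43(N+1)$. All forces on resident vortices are consequently at most $-r$.

An extra vortex raises the forces out of its own cell by 1 and all others by at most $r$, so only its own cell can fire. By the two formulas above, it can move along the basin exactly when $\delta=\frac12$, and onto a crest exactly when $H(k)=h_k$. From the crest, the force to each chute exceeds $N-(N+1)/6>0$. From a chute, the force to the next inlet is at least $4N-\frac12-\frac43(N+1)>0$. Reversing a move reverses its force, so no backward move occurs in the barrier.

A vortex that stops raises $H$, which can happen only finitely often. At all times

$$H(y)\le H^*(y)=\min_k\,(h_k+|y-k|),$$

a distance function of the kind familiar from sandpiles [13]. After the last stop, almost surely every reachable cell is visited and has a descending path to an outlet with $H(k)=h_k$. Hence $H=H^*$ on reachable cells. A move allowed by $H$ leads to another reachable cell, so it is allowed by $H^*$. A move allowed by $H^*$ is allowed by $H$, because $H\le H^*$.

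The steady motion is therefore fixed by the pins alone. A vortex entering at $y$ descends $H^*$ to a crest $k$ that minimizes $|y-k|-v_k$. It then enters the next terrace at $k\pm\frac12$ with equal probabilities. Call the resulting transition matrix $Q_x$.

We measure the flow by the time-averaged flux $J(x,y)$ entering each inlet from upstream, normalized to mean one. Sideways moves are treated at the end. The flux obeys

$$J(x+1,y')=\sum_yJ(x,y)\,Q_x(y,y'),\qquad\sum_yJ(x,y)=W.\tag{3}$$

A run of $W$ terraces with all $v_k=0$ has a strictly positive transfer matrix. Such runs recur, and each contracts differences between inflows by a fixed factor. Far from the left edge, $J$ thus approaches a stationary ergodic field. We let $L\to\infty$ first, so that averages over one sample equal averages $\langle\cdot\rangle$ over the pins. Note that $J(x,\cdot)$ is independent of the pins in terraces $x,x+1,\dots$.

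Following BPR, cover the pattern by $X\times Y$ boxes and let $M_q=\sum_iP_i^q$, where $P_i$ is the fraction of the flow in box $i$. If $\rho$ is the mean of $J$ over one box, then

$$M_q(X,Y)=(XY/LW)^{q-1}Z_q(X,Y),\qquad Z_q(X,Y)=\langle\rho^q\rangle .$$

Since $Z_q(N,N)\asymp1$, the mean slope of $\log M_q$ for square boxes over the whole range from 1 to $N$ is $(q-1)D_q$, where $D_q$ is defined by

$$Z_q(1,1)=N^{(q-1)(2-D_q)}.$$

We let $N\to\infty$ along any sequence on which all $D_q$, $q>1$, converge. Such sequences exist because $\log Z_q/\log N$ is convex and locally bounded in $q$.

Our results are the following.

**(i)** The flow is self-affine with a single anisotropy. For every $q>1$, $1\le X\le N^z$ and $1\le Y\le N$,

$$Z_q(X,Y)\asymp Z_q(1,R),\qquad R=\max(Y,\lceil X^{1/z}\rceil).\tag{4}$$

**(ii)** For $1\le R\le N$ and $q\ge2$,

$$Z_2(1,R)\asymp(N/R)^{2-z},\tag{5}$$

$$(N/R)^{q-1-z}\lesssim Z_q(1,R)\lesssim(N/R)^{q-z}.\tag{6}$$

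**(iii)** The flow is multifractal. On $q\ge2$, $D_q$ decreases strictly from $D_2=z$ to $D_\infty=1$.

**(iv)** The flow is braided on all scales. Two vortex paths leaving the same inlet meet again at an inlet with probability one. The probability that they are at least $Y$ apart one terrace before they first do so is

$$p(Y)\asymp1/Y,\qquad1\le Y\le cN,\tag{7}$$

for some $c=c(z)>0$.

The self-affine exponents are defined by $M_q\sim X^{(q-1)/\nu_x}\sim Y^{(q-1)/\nu_y}$ under the rescaling that preserves the pattern. For $q=2$ this is the convention of Refs. [3,6]. By (4), that rescaling is $X\to\lambda^zX$, $Y\to\lambda Y$, so

$$\nu_x(q)=\frac{z}{z+D_q-1},\qquad\nu_y(q)=\frac1{z+D_q-1}.\tag{8}$$

For general $q$ these are mean slopes, like $D_q$. For $q=2$ they hold at every scale, and

$$D_2=z,\qquad\nu_x(2)=\frac z{2z-1},\qquad\nu_y(2)=\frac1{2z-1}.\tag{9}$$

The proofs rest on three facts about a single terrace. The first bounds the sideways displacement $\xi$ of a vortex, which we call its slide. An optimal crest must do at least as well as the nearest one, so $v_k\ge|y-k|-\frac12$. Summing over $k$ gives

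$$P(|\xi|\ge u)\lesssim u^{-z},\qquad|\xi|\le N+1.\tag{10}$$

The law of $\xi$ is symmetric.

The second fact is that a strong pin captures all the flow near it. Let $R\le N/4$ be a positive integer. Suppose that $v_k\ge2R$ and that $v_j<|j-k|$ for all $j\ne k$. For $|y-k|\le R$ we then have

$$|y-j|-v_j>-R\ge|y-k|-v_k .$$

The product $\prod_{n\ge1}P(v<n)^2$ is bounded below, so

$$P(\text{all flow entering within }R\text{ of }k\text{ crosses at }k)\gtrsim R^{-1-z}.\tag{11}$$

For two vortices a distance $d$ apart, $1\le d\le N/4$, take $R=d$. The capture events for the $d$ crests between them are disjoint. The two thus reach the same inlet with probability $\gtrsim d^{-z}$.

The third fact is that paths rarely exchange order. Let vortices enter at $y$ and $y+d$, with $d\ge1$, and cross at $k$ and $j$ respectively. Suppose that $j<k$. The function $\varphi(s)=|s-k|-|s-j|$ is nonincreasing, and strictly decreasing on $[j,k]$. Optimality of the two choices gives

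$$\varphi(y)\le v_k-v_j\le\varphi(y+d).$$

So equality holds, both crests are optimal for both vortices, and both vortices start on one side of $[j,k]$, say the left. Then $v_k-v_j=k-j$ and $v_j\ge n$, where $n=j-y-\frac12\ge d$. Therefore

$$\langle(k-j)_+\rangle\le2\sum_{n\ge d}\ \sum_{v\ge n}\pi_v\sum_{s\ge1}s\,\pi_{v+s}\lesssim d^{-2z}.\tag{12}$$

Averaged over the pins, the displacement $\gamma_t$ of one vortex after $t$ terraces is a sum of independent slides. It satisfies

$$P\Big(\max_{t\le T}|\gamma_t|\ge u\Big)\lesssim Tu^{-z},\qquad P(\gamma_t\equiv n\ {\rm mod}\ W)\lesssim(1+t)^{-1/z}\quad(t\le N^z).\tag{13}$$

For the first bound, truncate the slides at $u$ and apply (10) and Kolmogorov's inequality. For the second, (11) gives $P(\xi=n)\gtrsim(1+|n|)^{-1-z}$ for $|n|\le N/4$. Hence $|\langle e^{i\omega\xi}\rangle|\le e^{-c|\omega|^z}$ for $2\pi/W\le|\omega|\le\pi$, and Fourier inversion gives the bound.

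We now prove (5). Let $C(d)=\langle J(x,y)J(x,y+d)\rangle$ for $-W/2<d\le W/2$, so that $\sum_dC(d)=W$. Send two vortices independently through the same pins. Averaged over the pins, their separation is a Markov chain $d\to d'$ whose steps have mean zero. By (3), $C$ is a stationary measure of this chain.

For $1\le Y\le N$, let $f_Y(s)=|s|$ when $|s|\ge Y$, and $f_Y(s)=(s^2+Y^2)/2Y$ otherwise. This function is convex, so

$$G_Y(d)\equiv\langle f_Y(d')\rangle-f_Y(d)=\big\langle f_Y(d')-f_Y(d)-f_Y'(d)(d'-d)\big\rangle$$

is the mean of a nonnegative remainder. The difference $f_Y-f_1$ vanishes outside $[-N,N]$, and $|d'|\le W-N$. We may therefore treat it as a function on the ring. Stationarity shows that

$$\varepsilon=\sum_dC(d)\,G_Y(d)\quad\text{does not depend on }Y.\tag{14}$$

This is the constant flux through scales.

The remainder is at most $\min(\eta^2/2Y,\,2|\eta|)$, where $\eta=d'-d$. Hence $G_Y\lesssim Y^{1-z}$ by (10). For $d\ge2Y$ the remainder equals $f_Y(d')-d'$. Since $d'\ge j-k-1$, this is at most $(Y/2+2)\mathbf 1_{d'<Y}+2(k-j)_+$. From (10) and (12) we obtain

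$$G_Y(d)\lesssim Y\max(Y,|d|)^{-z}.\tag{15}$$

Conversely, a jump to $d'=0$ from $|d|\ge Y$ has remainder $Y/2$. Also, two vortices at the same inlet separate with probability at least $\frac12$. Thus

$$G_Y(d)\gtrsim Y|d|^{-z}\quad(Y\le|d|\le N/4),\qquad G_1(0)\ge\tfrac14.\tag{16}$$

Put $S(Y)=\sum_{|d|\le Y}C(d)$. Inserting (16) into (14) and summing over dyadic ranges of $d$ gives $S(Y)\lesssim\varepsilon Y^{z-1}$ for $Y\le N/4$. The flux $\Phi_Y$ through $Y$ adjacent inlets has $\langle\Phi_Y^2\rangle=\sum_{|d|<Y}(Y-|d|)C(d)$, so

$$Y^2\le\langle\Phi_Y^2\rangle\le YS(Y)\le\langle\Phi_{2Y}^2\rangle\le4\langle\Phi_Y^2\rangle.\tag{17}$$

Taking $Y=N/4$ gives $\varepsilon\gtrsim N^{2-z}$. Taking $Y=N$ in (14) and (15) gives $\varepsilon\lesssim N^{1-z}W$. We conclude that

$$\varepsilon\asymp N^{2-z},\qquad\sum_{|d|\ge Y}C(d)|d|^{-z}\lesssim\varepsilon/Y\quad(Y\le N).\tag{18}$$

In the last sum, the terms with $|d|\le N/4$ are bounded by (16), and the rest contribute $\lesssim N^{1-z}\asymp\varepsilon/N$.

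For the lower bound on $S$, split (14) at $|d|=KY\le N$. Since $\langle\Phi_{2KY}^2\rangle\le4K^2\langle\Phi_Y^2\rangle$, Eq. (17) gives $S(KY)\le4KS(Y)$. Then (15) and (18) give

$$\varepsilon\lesssim KY^{1-z}S(Y)+\varepsilon/K .$$

A large fixed integer $K$ lets us absorb the last term. For $Y$ of order $N$ we simply use $Y\le S(Y)\le W$. Hence

$$S(Y)\asymp\varepsilon Y^{z-1},\qquad1\le Y\le N.\tag{19}$$

Together with (17), this proves (5). In particular $C(0)\asymp\varepsilon$.

The braiding law follows. The separation chain is finite and irreducible, so it returns to zero. An excursion from zero visits $d$ on average $C(d)/C(0)$ times, and therefore

$$p(Y)=\frac1{C(0)}\sum_{|d|\ge Y}C(d)\,P(d\to0).\tag{20}$$

We have $P(d\to0)\lesssim|d|^{-z}$, with a matching lower bound for $|d|\le N/4$. The upper bound in (7) comes from (18). The lower bound comes from $S(KY)-S(Y)\gtrsim\varepsilon Y^{z-1}$, which holds for a large fixed $K$ by (19).

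Next we show that every moment above the second has a smaller dimension. The reason is that paths into the busiest cells contain unusually many long slides.

Let $u_t$ be the probability that the separation, started at zero, is zero after $t$ terraces, and let $U(T)=\sum_{t<T}u_t$. For $T\le N$, stationarity together with (13), (18) and (19) gives

$$TC(0)\le U(T)\sum_dC(d)\,P_d(\text{hit }0\text{ before }T)\lesssim U(T)\,\varepsilon\,T^{1-1/z},$$

where the sum is split at $|d|=T^{1/z}$. Hence $U(T)\gtrsim T^{1/z}$.

Fix an inlet, with flux $J$, and consider paths that cross the preceding $N$ terraces and end there. Define a law $P_1$ on pins and paths by weighting each path by the flux it carries. Since the terraces are independent and $\langle J\rangle=1$, the slides under $P_1$ are independent copies of $\xi$.

Define a second law $P_2=wP_1$, with $w=J/C(0)$. Expand this factor $J$ as a sum over a second path. Then $P_2$ describes one member of a pair whose separation is the stationary chain conditioned to end at zero. Write $E_1,E_2$ for the two expectations.

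Let $n$ count the $t\le N$ for which the slide made $t$ terraces before the end has length at least $At^{1/z}$. Here $A$ is a constant to be chosen. Independence and (10) give

$$\log E_1e^{n}\lesssim A^{-z}\log N .$$

Under $P_2$, the separation jumps from at least $2At^{1/z}$ to zero in that terrace with probability $p(2At^{1/z})\,u_{t-1}$, by (20). One of the two paths then makes a counted slide, and the two are exchangeable. For large $N$, Eq. (7) and summation by parts give

$$E_2\,n\gtrsim\frac1A\sum_{t\le N}\frac{u_{t-1}}{t^{1/z}}\gtrsim\frac1A\sum_{t<N}\frac{U(t)}{t^{1+1/z}}\gtrsim\frac{\log N}A .$$

Jensen's inequality applied to $e^n/w$ yields the standard entropy bound

$$E_2\log w\ge E_2\,n-\log E_1e^n .$$

Because $z>1$, a large fixed $A$ makes the right side at least $\beta\log N$ for some $\beta>0$. For $q>2$, a second use of Jensen's inequality gives

$$\langle J^q\rangle=C(0)^{q-1}E_2\,w^{q-2}\ge C(0)^{q-1}N^{\beta(q-2)},$$

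that is,

$$D_q\le z-\beta\,\frac{q-2}{q-1}.\tag{21}$$

The function $(q-1)D_q$ is concave and vanishes at $q=1$, so $D_q$ is nonincreasing. If two of the $D_q$ with $q\ge2$ were equal, that function would be linear from 1 up to the larger $q$, contradicting (21). Thus the decrease is strict.

We turn to the anisotropic scaling (4). Let $B$ be the total flux in an $X\times Y$ box, and put $T=\lceil R^z\rceil$. A $T\times R$ box is covered by at most $4TR/XY$ translates of the smaller one. Minkowski's inequality therefore gives $Z_q(T,R)\lesssim Z_q(X,Y)$.

For the converse, enlarge the small box by $T$ downstream and by $KR$ on each side, or to the whole ring if that is narrower. Call the flux in the enlarged box $\tilde B$. By (13), a vortex that enters the small box makes on average

$$\lesssim\sum_{t<X}\min\{1,\,Y(1+t)^{-1/z}\}\lesssim XY/R$$

visits to it. For a large fixed $K$, the same vortex makes on average at least $T/2$ visits to the enlarged box.

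Let $\mathcal F_x$ denote the pins upstream of terrace $x$. Let $B_x$ be the part of $B$ in terraces up to and including $x$, which is determined by $\mathcal F_x$. Summing the comparison of visits over the flux entering terrace $x$ gives

$$E[B-B_{x-1}\mid\mathcal F_x]\le\kappa\,E[\tilde B\mid\mathcal F_x],\qquad\kappa\lesssim XY/TR .$$

We now use an argument of Garsia [14]. Summation by parts shows that

$$B^q\le q\sum_x(B_x-B_{x-1})B_x^{q-1}=q\sum_x(B-B_{x-1})\,(B_x^{q-1}-B_{x-1}^{q-1}).$$

The last factor is nonnegative and determined by $\mathcal F_x$. Hence $\langle B^q\rangle\le q\kappa\langle\tilde BB^{q-1}\rangle$, and Hölder's inequality gives $\langle B^q\rangle\le(q\kappa)^q\langle\tilde B^q\rangle$. A bounded number of $T\times R$ boxes cover the enlarged box, so $Z_q(X,Y)\asymp Z_q(T,R)$. The $1\times R$ box has the same $R$ and $T$, which proves (4).

It remains to prove (6). The upper bound follows from (5) and $\rho\le W/R$. The lower bound is trivial for $R>N/4$, so let $R\le N/4$ and take the small box to be $T\times R$. For every inlet $(x,y)$ in it, $E[\tilde B\mid\mathcal F_x]\ge TJ(x,y)/2$. Doob's maximal inequality and (4) give

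$$\Big\langle\max_{\rm box}J^q\Big\rangle\lesssim T^{-q}\langle\tilde B^q\rangle\lesssim R^qZ_q(1,R).$$

Now apply (11), with radius $N/4$, to $R$ consecutive crests in each of the $T$ terraces feeding the box. These events are disjoint within a terrace and independent between terraces. At least one therefore occurs with probability $\gtrsim TR/N^{1+z}$.

Condition on the location of the last one. This does not bias the flux arriving from upstream, so the captured flux has mean $N/2$. At least half of it enters a single inlet of the box. By Jensen's inequality,

$$\Big\langle\max_{\rm box}J^q\Big\rangle\gtrsim(R/N)^{1+z}N^q .$$

This proves (6). At $R=1$ it reads

$$1+\frac{z-1}{q-1}\le D_q\le1+\frac z{q-1},$$

so $D_\infty=1$, and the proof of (i)–(iv) is complete.

BPR counted sideways moves as well, and including them leaves (9) unchanged. Moves through a barrier are bounded by twice the adjacent downstream flux. For a basin bond, let $\Lambda$ be the flux through it. A vortex entering a distance $u$ away uses the bond with probability $\lesssim(1+u)^{-z}$. So $E[\Lambda\mid\mathcal F_x]$ is a convolution of $J$ with a summable kernel, and its box averages obey the same upper bounds as those of $J$. Moreover,

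$$\langle\Lambda^2\rangle\lesssim\sum_{1\le u\le N+1}u^{-z}S(2u)\lesssim\varepsilon\log N .$$

The deviations $\Lambda-E[\Lambda\mid\mathcal F_x]$ are uncorrelated between terraces, so they add $\lesssim\varepsilon X^{-1}\log N$ to $Z_2$. Thus $Z_2\asymp(N/R)^{2-z}$ also holds for the total activity, whenever $X\ge Y$ and $X^{z-1}\ge\log N$.

We can now compare with fluvial rivers. Eliminating $z$ from (9) leaves two relations with no free parameter:

$$2\nu_x(2)-\nu_y(2)=1,\qquad D_2=\nu_x(2)/\nu_y(2).\tag{22}$$

| | $D_2$ | $\nu_x(2)$ | $\nu_y(2)$ |
|---|---|---|---|
| Fluvial rivers, as compiled in [3] | 1.5–1.7 | 0.72–0.77 | 0.47–0.52 |
| Simulations [3] | ≈ 1.8 | 0.67 ± 0.03 | 0.44 ± 0.03 |
| Eq. (9) with $z=3/2$ | 3/2 | 3/4 | 1/2 |

Any $z$ between 1.50 and 1.56 puts all three exponents inside the fluvial ranges. The midpoints of those ranges give $2\nu_x-\nu_y=0.995$. However, $z$ is fitted, and the field values come from images of channels rather than from flux. The agreement supports (22) without establishing that rivers work in this way.

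Within the model, the exponents are independent of $r$. The proofs are also unchanged if the $\pi_v$ are altered by factors bounded above and below. The tail of the pin strengths does matter. If $z>2$, or if the pins take two fixed values, the slides have bounded variance. Then $G_N\lesssim1/N$, so $C(0)\le4\varepsilon\lesssim1$ and $D_2=2$. The rules of the automaton therefore do not select a single universality class.

BPR suggested that braiding comes from slip events of all sizes. Our result makes this quantitative, since $D_2$ equals the tail exponent of the slide lengths. It also shows that chain reactions are not needed, because each avalanche here is the run of a single vortex. Nor does multifractality require the higher moments to be more anisotropic, as they appeared to be in the simulations: by (8), $\nu_x(q)/\nu_y(q)=z$ throughout.

Two questions remain open. For $q\ne2$ we have not shown that $Z_q$ is a pure power law, and we have no closed form for $D_q$. We also have not solved the flat landscape with two-valued pins that BPR simulated, where chain reactions do occur. Equations (8) and (22) can be tested directly in that system.
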